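\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\WR}{\mathrm{WR}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\Large\bf Negative dependence and design-based inference under Brewer's unequal probability sampling method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brewer's method draws a sample of fixed size with prescribed inclusion probabilities, one unit at a time. Whether it is negatively dependent has been an open question. We show that it is not, and we determine exactly which pairs of inclusion probabilities guarantee the Sen--Yates--Grundy condition in every population. The condition holds for all pairs when no inclusion probability exceeds $0.7153\ldots$, and this constant is sharp. We also prove that the Horvitz--Thompson estimator is asymptotically normal under H\'ajek's conditions for rejective sampling, which allow inclusion probabilities arbitrarily close to zero and one. Its asymptotic variance is explicit. It lies between H\'ajek's high-entropy approximation and twice that approximation, and both bounds are sharp. Intervals based on the high-entropy approximation can therefore undercover. We give a consistent variance estimator that uses only first-order inclusion probabilities.
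\end{abstract}

\section{Introduction}

We study the method of \citet{Brewer1975} for sampling $n$ of $N$ units without replacement with prescribed inclusion probabilities. Units are drawn one at a time, and the drawing probabilities are updated by a closed formula. The method requires no numerical calibration and never rejects a sample, and it is one of the standard algorithms of survey sampling \citep{Tille2006}. Its drawback is that, for $n>2$, the known expressions for its joint inclusion probabilities run over the whole probability tree. Variance estimation must then rest on qualitative properties of the design or on approximations.

Earlier work on unequal probability designs has followed two lines. The first concerns negative dependence, whose weakest form is the Sen--Yates--Grundy (SYG) condition that inclusion indicators have nonpositive covariances \citep{Sen1953,Yates1953}. \citet{Branden2012} established strong negative dependence for conditional Poisson, Sampford and pivotal sampling. \citet{Chauvet2020} proved conditional negative association for Chao's procedure, Till\'e's elimination procedure and the generalized Midzuno method. For Brewer's method they obtained an exponential inequality, but left negative dependence undecided. The second line concerns asymptotics. \citet{Hajek1964} proved a central limit theorem and a variance approximation for rejective sampling, and \citet{Berger1998} treated designs close to it. Variance formulas of this type are recommended for designs of high entropy \citep{Brewer2003}, and numerical comparisons place Brewer's method in that group \citep{Grafstrom2010}. We are not aware of a central limit theorem for Brewer's method itself.

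This article settles the negative dependence question. Brewer's method can violate the SYG condition, already for $n=3$ and $N=5$. It is therefore not negatively associated \citep{JoagDev1983}, conditionally or otherwise. Moreover, two units with inclusion probabilities $p$ and $q$ satisfy the condition in every population if and only if an explicit integral $K(p,q)$ is at most one. The proof gives a covariance bound that holds for every sample size and is asymptotically attained.

We then develop inference with the study variable held fixed. The Horvitz--Thompson estimator \citep{Horvitz1952} is asymptotically normal under H\'ajek's conditions. Its asymptotic variance equals H\'ajek's approximation plus a nonnegative term, which can be nearly as large as the approximation itself. We estimate the full variance consistently. Our proofs start from the known representation of the method as a martingale of inclusion probabilities \citep{Deville1998,Tille2006,Chauvet2020}. The new ingredients are an explicit majorant for the covariance recursion and a pathwise bound on the martingale's conditional variances.

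Section \ref{sec:design} describes the design. Section \ref{sec:main} gives its design-based properties, and Section \ref{sec:comp} compares the variance formulas. Section \ref{sec:num} presents numerical examples, and Section \ref{sec:conc} concludes. All proofs are in the Appendix.

\section{Brewer's sampling method}\label{sec:design}

Consider a population $U=\{1,\ldots,N\}$ and numbers $\pi_k\in(0,1)$ whose sum is an integer $n$. Units with inclusion probability zero or one are removed beforehand.

\subsection{Sampling assumption}

After $t$ draws, let $R_t$ be the set of units not yet drawn, and put
\[
m_t=n-t,\qquad M_t=\sum_{k\in R_t}\pi_k,\qquad \lambda_t=m_t/M_t .
\]
Thus $\lambda_0=1$ and $\lambda_n=0$. The current inclusion probability of $k\in R_t$ is $p_k=\lambda_t\pi_k$. We omit $t$ when it is clear from the context.

\begin{assumption}[Brewer's method]\label{asp:brewer}
For $t=0,\ldots,n-1$, given the earlier draws, the next unit $J$ equals $j\in R_t$ with probability
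\[
P_j=\frac1D\,\frac{p_j(m-p_j)}{1-p_j},\qquad D=\sum_{k\in R_t}\frac{p_k(m-p_k)}{1-p_k}.
\]
\end{assumption}

After each draw, the remaining draws form Brewer's method on the remaining units with their current inclusion probabilities. Let $I_k$ indicate that unit $k$ is sampled. Then $\E I_k=\pi_k$, as recalled in Appendix \ref{app:mart}. Write $\Delta_{kl}=\Cov(I_k,I_l)$. The SYG condition is $\Delta_{kl}\le0$ for all $k\ne l$.

\subsection{Estimand and estimator}

For fixed values $Y_1,\ldots,Y_N$, the estimand is the total $\tau=\sum_kY_k$. With $y_k=Y_k/\pi_k$, the Horvitz--Thompson estimator is $\widehat\tau=\sum_kI_ky_k$. Define
\[
d_k=\pi_k(1-\pi_k),\qquad d=\sum_kd_k,\qquad \av f=\sum_kd_kf_k,\qquad \bar y=\av y/d .
\]
H\'ajek's variance approximation and the variance under sampling with replacement are, respectively,
\[
V_\rH=\av{(y-\bar y)^2},\qquad V_\WR=\sum_k\pi_k(y_k-\tau/n)^2 .
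\]
Asymptotic statements refer to a sequence of finite populations, whose index we suppress.

\begin{assumption}[H\'ajek's conditions]\label{asp:hajek}
We have $d\to\infty$ and $V_\rH>0$, and for every $\epsilon>0$,
\[
V_\rH^{-1}\sum_kd_k(y_k-\bar y)^2\,\one\{|y_k-\bar y|>\epsilon V_\rH^{1/2}\}\to0 .
\]
\end{assumption}

Assumption \ref{asp:hajek} is the Lindeberg-type condition of \citet{Hajek1964}, written in terms of the inclusion probabilities. It does not restrict the sampling fraction or keep the $\pi_k$ away from zero or one.

\section{Design-based properties}\label{sec:main}

\subsection{Preliminaries}

For a nonzero vector $\nu$ of nonnegative weights, write $\nu(f)=\sum_k\nu_kf_k$. For $x\in[0,1]$, let $w_x$ be the vector with entries $(1-x\pi_k)^{-1}$. Define
\begin{equation}\label{eq:forms}
\mu_\nu(x)=\frac{\nu(yw_x)}{\nu(w_x)},\quad
Q_\nu(y)=\int_0^1\nu\big[\{y-\mu_\nu(x)\}^2\big]\,dx,\quad
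H_\nu(y)=\min_c\nu\{(y-c)^2\},
\end{equation}
where products of vectors are entrywise. Both $Q_\nu$ and $H_\nu$ are nonnegative quadratic forms in $y$ that vanish on constants. For the weights $\nu_k=d_k$, we have $H_\nu(y)=V_\rH$, and we write $\mu(x)$ for $\mu_\nu(x)$ and $V_\rB$ for $Q_\nu(y)$. Thus
\begin{equation}\label{eq:VB}
V_\rB=V_\rH+d\int_0^1\{\mu(x)-\bar y\}^2\,dx .
\end{equation}
The sample weights $\widehat\nu_k=I_k(1-\pi_k)$ are unbiased for $d_k$ and give the estimators
\[
\widehat V_\rB=Q_{\widehat\nu}(y),\qquad \widehat V_\rH=H_{\widehat\nu}(y).
\]
The second is H\'ajek's variance estimator without a degrees-of-freedom correction. The first requires a one-dimensional integral.

\subsection{Covariances of the inclusion indicators}

For $p,q\in(0,1)$, define
\[
K(p,q)=\int_0^1\frac{px}{1-px}\cdot\frac{qx}{1-qx}\,dx .
\]
This function is strictly increasing in each argument, and $K(p,p)=1+(1-p)^{-1}+2p^{-1}\log(1-p)$.

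\begin{theorem}\label{thm:pair}
Under Assumption \ref{asp:brewer}, the following statements hold.
\begin{itemize}
\item[(a)] For every population, every $n$ and all $k\neq l$ with $K(\pi_k,\pi_l)\le1$,
\[
\Delta_{kl}\le n^{-1}d_kd_l\{K(\pi_k,\pi_l)-1\}.
\]
\item[(b)] Fix $p,q\in(0,1)$. Let $\pi_1=p$, $\pi_2=q$, and $\pi_j=(n-p-q)/(N-2)$ for $j>2$. Then
\[
\lim_{n\to\infty}\lim_{N\to\infty}n\Delta_{12}=p(1-p)q(1-q)\{K(p,q)-1\}.
\]
\end{itemize}
\end{theorem}

Part (b) shows that the bound in part (a) is asymptotically attained when all other units are small. It also gives positive covariances whenever $K(p,q)>1$. Together, the two parts give the following characterization.

\begin{corollary}\label{cor:syg}
Two units with inclusion probabilities $p$ and $q$ have nonpositive covariance in every population and for every sample size if and only if $K(p,q)\le1$. In particular, let $\pi^*=0.7153\ldots$ be the unique root of $K(p,p)=1$. The SYG condition holds whenever $\max_k\pi_k\le\pi^*$, and no larger constant has this property. Brewer's method is not negatively associated in general.
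\end{corollary}

\subsection{The Horvitz--Thompson estimator}

Although individual covariances can be positive, the covariance matrix is controlled in every finite population.

\begin{theorem}\label{thm:var}
Under Assumption \ref{asp:brewer}, $\Var(\widehat\tau)\le\min(V_\WR,\,18V_\rH)$ for every $y$.
\end{theorem}

The first bound says that the covariance matrix of $(I_k)$ is dominated by the multinomial covariance matrix in the L\"owner order. Analogous results are known for Sampford sampling \citep{Gabler1981} and conditional Poisson sampling \citep{Qualite2008}. For $n\ge2$, the estimator $\widehat V_\WR=n(n-1)^{-1}\sum_kI_k(y_k-\widehat\tau/n)^2$ has expectation $\{nV_\WR-\Var(\widehat\tau)\}/(n-1)$, so it is conservative in expectation. The second bound accounts for inclusion probabilities near one and is the main tool for the next result.

\begin{theorem}\label{thm:clt}
Under Assumptions \ref{asp:brewer} and \ref{asp:hajek},
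\[
V_\rB^{-1/2}(\widehat\tau-\tau)\xrightarrow{d}\mathcal N(0,1),\qquad \Var(\widehat\tau)/V_\rB\to1 .
\]
Moreover, $\widehat V_\rB/V_\rB\to1$ and $\widehat V_\rH/V_\rH\to1$ in probability.
\end{theorem}

Theorem \ref{thm:clt} shows that $\widehat\tau\pm z_{1-\alpha/2}\widehat V_\rB^{1/2}$ has asymptotic coverage exactly $1-\alpha$, where $z_{1-\alpha/2}$ is the standard normal quantile. The extra term in \eqref{eq:VB} has a simple source. Each draw is centered at the $\pi$-weighted mean of $y$ over the remaining units. That mean moves from $\mu(1)=\tau/n$ to $\mu(0)=\bar y$ during sampling, whereas H\'ajek's formula centers at $\bar y$ throughout.

\subsection{Generalization to randomized experiments}

Suppose that Brewer's method assigns $n$ of $N$ clusters to treatment. Let $Y_k(1)$ and $Y_k(0)$ be the fixed cluster totals of the potential outcomes, and put $y_k^1=Y_k(1)/\pi_k$ and $y_k^0=Y_k(0)/(1-\pi_k)$. The total effect $\delta=\sum_k\{Y_k(1)-Y_k(0)\}$ has the unbiased estimator $\widehat\delta=\sum_k\{I_ky_k^1-(1-I_k)y_k^0\}$. With the control weights $\widetilde\nu_k=(1-I_k)\pi_k$, a standard error of Neyman's type is
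\[
\widehat s=Q_{\widehat\nu}(y^1)^{1/2}+Q_{\widetilde\nu}(y^0)^{1/2}.
\]

\begin{corollary}\label{cor:exp}
Under Assumption \ref{asp:brewer}, if $y^1$, $y^0$ and $y^1+y^0$ each satisfy Assumption \ref{asp:hajek}, then $\liminf\bbP(|\widehat\delta-\delta|\le z_{1-\alpha/2}\widehat s\,)\ge1-\alpha$.
\end{corollary}

\section{Comparisons and recommendations}\label{sec:comp}

We now compare $V_\rB$ with $V_\rH$. Put $\pi_{\max}=\max_k\pi_k$ and $M(x)=\av{w_x}$, so that $M(0)=d$ and $M(1)=n$. Define
\[
\rho=2d\int_0^1\frac{dx}{M(x)}-\frac dn .
\]

\begin{proposition}\label{prop:comp}
For every population and every $y$,
\[
V_\rH\le V_\rB\le\rho V_\rH,\qquad
\rho\le\min\Big\{2-\frac dn,\ 1+\frac{\pi_{\max}^2}{12(1-\pi_{\max})}\Big\}.
\]
We have $V_\rB=V_\rH$ if and only if $y$ has the same mean on every group of units with a common inclusion probability. If the $\pi_k$ take two values and $y$ is the indicator of one of the two groups, then $V_\rB=\rho V_\rH$.
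\end{proposition}

H\'ajek's approximation therefore never overstates the asymptotic variance. It is accurate when all inclusion probabilities are small, but the factor two cannot be improved in general.

\begin{proposition}\label{prop:sharp}
There is a sequence of populations satisfying Assumption \ref{asp:hajek} along which $\Var(\widehat\tau)/V_\rH\to2$. Along it, the coverage of $\widehat\tau\pm1.96\,\widehat V_\rH^{1/2}$ tends to $0.834\ldots$.
\end{proposition}

Table \ref{tab:sum} collects the results. We recommend $\widehat V_\rB$, especially when some inclusion probabilities are large. For $\pi_{\max}\le1/2$, the ratio $V_\rB/V_\rH$ is at most $25/24$, and $\widehat V_\rH$ is usually adequate.

\begin{table}[htbp]
\centering
\caption{Variance estimators under Brewer's method.}\label{tab:sum}
\begin{tabular}{lll}
\hline
Estimator & Property & Result\\
\hline
$\widehat V_\rB$ & consistent & Theorem \ref{thm:clt}\\
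$\widehat V_\rH$ & asymptotically too small by a factor in $[1,2]$ & Theorem \ref{thm:clt}, Proposition \ref{prop:comp}\\
$\widehat V_\WR$ & conservative in expectation for all $n\ge2$ & Theorem \ref{thm:var}\\
\hline
\end{tabular}
\end{table}

\section{Numerical examples}\label{sec:num}

\subsection{Example I}

Let $n=3$ and $\pi=(0.99,0.99,0.34,0.34,0.34)$. Units 1 and 2 are both excluded exactly when all three draws select small units. Assumption \ref{asp:brewer} gives
\[
\bbP(I_1=I_2=0)=\frac{2261}{221150}\cdot\frac{268192}{1904959}\cdot\frac{17}{116}>2.1\times10^{-4}.
\]
This exceeds $(1-\pi_1)(1-\pi_2)=10^{-4}$, so $\Delta_{12}>0$. No smaller $n$ or $N$ gives an example. If $n=1$ or $n=N-1$, the SYG condition holds for every design. If $n=2$ and $r_j=\pi_j/(1-\pi_j)$, then $\E(I_kI_l)=\pi_k\pi_l(2+r_k+r_l)/(2+\sum_jr_j)\le\pi_k\pi_l$.

\subsection{Example II}

Let a fraction $\beta$ of the units have $\pi_k=1-\epsilon$ and $y_k=1$, and let the others have $\pi_k=\epsilon$ and $y_k=0$. With $\gamma=\beta\epsilon+(1-\beta)(1-\epsilon)$, Proposition \ref{prop:comp} gives
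\[
\frac{V_\rB}{V_\rH}=2\int_0^1\frac{1-x+\epsilon(1-\epsilon)x^2}{1-\gamma x}\,dx-\frac{\epsilon(1-\epsilon)}{1-\gamma}.
\]
Table \ref{tab:ex} reports this ratio and the limiting coverage, as $N\to\infty$, of the nominal 95\% interval based on $\widehat V_\rH$.

\begin{table}[htbp]
\centering
\caption{Variance ratio and limiting coverage in Example II.}\label{tab:ex}
\begin{tabular}{lcccc}
\hline
$(\epsilon,\beta)$ & $(0.25,0.5)$ & $(0.1,0.5)$ & $(0.1,0.25)$ & $(0.01,0.1)$\\
\hline
$V_\rB/V_\rH$ & 1.057 & 1.146 & 1.219 & 1.572\\
Coverage & 0.943 & 0.933 & 0.924 & 0.882\\
\hline
\end{tabular}
\end{table}

\section{Concluding remarks}\label{sec:conc}

Brewer's method is not negatively dependent in general, and the criterion $K(p,q)\le1$ locates the failure exactly. The method nevertheless supports normal inference under the same conditions as rejective sampling, provided that the additional variance term is estimated. Both departures from rejective sampling are driven by large inclusion probabilities.

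We have not determined whether full negative association holds when all inclusion probabilities are small, since Corollary \ref{cor:syg} concerns pairs. The constant 18 in Theorem \ref{thm:var} has not been optimized. By Proposition \ref{prop:sharp}, it cannot be reduced below two.

\appendix
\section{Martingale identities}\label{app:mart}

Let $\E_t$ denote expectation given the first $t$ draws. For $t<n$ and $j\in R_t$, put
\[
u_j=\frac{1-p_j}{m-p_j}\le\frac1m,\qquad \theta_j=\frac m{m-p_j}=\frac1{1-\pi_j/M_t}.
\]
Then $P_ju_j=p_j/D$, $mu_j=\theta_j(1-p_j)$ and $\lambda_{t+1}=\lambda_t(1-u_J)$. Let $Z_k(t)=\lambda_t\pi_k$ for $k\in R_t$, and $Z_k(t)=1$ otherwise. For $k\in R_t$,
\begin{equation}\label{eq:inc}
Z_k(t+1)-Z_k(t)=u_J\big(m\one\{J=k\}-p_k\big).
\end{equation}
The conditional mean of the right side is $mp_k/D-p_km/D=0$. Hence $Z_k$ is a martingale from $\pi_k$ to $I_k$. For distinct $k,l\in R_t$, the conditional covariance of the increments \eqref{eq:inc} is
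\begin{equation}\label{eq:step}
\frac{p_kp_l}D\Big\{\sum_{j\in R_t}p_ju_j-m(u_k+u_l)\Big\}
=\frac{p_kp_l}D\Big\{\sum_{j\in R_t\setminus\{k,l\}}p_ju_j-(2-p_k-p_l)\Big\}.
\end{equation}
It is zero once $k$ or $l$ has been drawn. The covariance $\Delta_{kl}$ is the expected sum of these terms.

For a vector $a$, let $\bar a_t=M_t^{-1}\sum_{k\in R_t}\pi_ka_k$. By \eqref{eq:inc}, the martingale $\sum_ka_kZ_k(t)$ has increments and conditional variances
\begin{equation}\label{eq:v}
mu_J(a_J-\bar a_t),\qquad v_t(a)=\frac mD\sum_{j\in R_t}p_j\,mu_j\,(a_j-\bar a_t)^2 .
\end{equation}

\section{Proof of Theorem \ref{thm:pair}}

\paragraph{Part (a).}
Write $p=\pi_k$, $q=\pi_l$, $\sigma=p+q$ and $K=K(p,q)\le1$. We first show that $\sigma<3/2$. Otherwise $pq\ge\sigma-1\ge1/2$ and $(1-px)(1-qx)\le(1-3x/4)^2$, so that
\[
K\ge\tfrac89K(\tfrac34,\tfrac34)=\tfrac89\big(5-\tfrac83\log4\big)>1.
\]
For $s\in[0,1]$, define
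\begin{gather*}
g(s)=\frac{s^2pq}{(1-sp)(1-sq)},\qquad \kappa(s)=\int_0^sg(x)\,dx=sK(sp,sq)\le sK,\qquad \phi(s)=\sigma-2spq>0,\\
F(s)=-(1-sp)(1-sq)\{s-\kappa(s)\},\qquad G(s)=1-F'(s).
\end{gather*}
The claim is $\Delta_{kl}\le pqF(1)/n$. Differentiation gives
\[
G(s)=2-s\sigma-\phi(s)\{s-\kappa(s)\}\le2,\qquad -G'(s)=\{2-g(s)\}\phi(s)+2pq\kappa(s).
\]
Put $c=\sigma-(1-K)pq>0$ and $b=(2-\sigma)c$. We show that, for $n\ge2$,
\begin{equation}\label{eq:G}
-(1-\sigma/n)G'(s)\le2b\qquad(1-1/n\le s\le1).
\end{equation}
Since $s\ge1/2$, we have $\phi(s)+2pq\kappa(s)\le\sigma-2spq(1-K)\le c$. If $s\sigma\le1$, then $-G'(s)\le2c$ and $0\le1-\sigma/n\le1-\sigma+s\sigma\le2-\sigma$. If $s\sigma>1$, then $g(s)>1$, so $-G'(s)\le c\le2b$ because $\sigma<3/2$. This proves \eqref{eq:G}.

We now use induction on $n$, over all populations. For $n=1$, $\Delta_{kl}=-pq\le pqF(1)$. Let $n\ge2$. Write $\sum'$ for a sum over $j\ne k,l$, put $r_j=\pi_j/(1-\pi_j)$, and evaluate $u_j$, $P_j$ and $D$ at $t=0$.

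If the first draw is $j\neq k,l$, the pair has current probabilities $s_jp$ and $s_jq$, where $s_j=1-u_j=(n-1)/(n-\pi_j)$. Since $K(s_jp,s_jq)\le1$, its conditional covariance is at most $s_jpqF(s_j)/(n-1)$ by induction. As $P_js_j/(n-1)=r_j/D$, equation \eqref{eq:step} gives
\begin{equation}\label{eq:rec}
\Delta_{kl}\le\frac{pq}D\Big[{\sum}'\{\pi_ju_j+r_jF(s_j)\}-(2-\sigma)\Big].
\end{equation}
We must bound the bracket by $DF(1)/n$. We have $F(1)\le0$ and
\[
D/n\le{\sum}'r_j+r_k+r_l-(pr_k+qr_l)/n .
\]
Direct expansion also gives
\[
2-\sigma+F(1)(r_k+r_l)=G(1),\qquad -F(1)(pr_k+qr_l)=b-\sigma G(1).
\]
It therefore suffices to prove
\begin{equation}\label{eq:goal}
{\sum}'\big[\pi_ju_j+r_j\{F(s_j)-F(1)\}\big]\le G(1)+\frac{b-\sigma G(1)}n .
\end{equation}

Let $\bar G_j$ be the average of $G$ over $[s_j,1]$, so that $F(s_j)-F(1)=u_j(\bar G_j-1)$. Since $r_ju_j=\pi_j/(n-\pi_j)$ and $\bar G_j\le2\le n$, the $j$th summand in \eqref{eq:goal} is
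\[
\pi_j\,\frac{\bar G_j-\pi_j}{n-\pi_j}\le\frac{\pi_j\bar G_j}n .
\]
Because $\sum'\pi_j=n-\sigma$, the sum is at most $(1-\sigma/n)\max_j\bar G_j$. Integrating \eqref{eq:G} twice and using $u_j\le1/n$ gives
\[
(1-\sigma/n)\bar G_j\le(1-\sigma/n)G(1)+b/n .
\]
This is \eqref{eq:goal}, and the induction is complete.

\paragraph{Part (b).}
Keep $\sigma=p+q$ and fix $n\ge2$. As long as neither unit 1 nor unit 2 has been drawn, the state is deterministic up to relabeling. Put $x=m/n$ and let $N\to\infty$. Then $\lambda_t\to x$, $\sum_{j>2}p_ju_j\to1-\sigma/n$, and
\[
\frac D{m^2}\to1-\frac\sigma n+\frac{p(1-p/n)}{n(1-px)}+\frac{q(1-q/n)}{n(1-qx)} .
\]
For these limiting quantities, uniformly in $1\le m\le n$, the covariance \eqref{eq:step} equals $n^{-2}pq(\sigma x-1)+O(n^{-3})$, and
\[
P_1+P_2=\frac1n\Big(\frac p{1-px}+\frac q{1-qx}\Big)+O(n^{-2}).
\]
Multiplying the factors $1-P_1-P_2$ over the earlier draws shows that both units are still undrawn with probability
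\[
\frac{(1-p)(1-q)}{(1-px)(1-qx)}+O(n^{-1}).
\]
Summing over $m$, we find that $n\lim_{N}\Delta_{12}$ converges to
\[
pq(1-p)(1-q)\int_0^1\frac{\sigma x-1}{(1-px)(1-qx)}\,dx .
\]
The integrand is $g(x)-1$, so the integral is $K(p,q)-1$. \qed

\section{Proof of Theorem \ref{thm:var}}

By \eqref{eq:v} and $mu_j\le1$, for any constant $c$,
\[
v_t(y)\le\frac mD\sum_jp_j(y_j-\bar y_t)^2\le\frac mD\sum_jp_j(y_j-c)^2=\sum_jP_j\,mu_j(y_j-c)^2\le\E_t(y_J-c)^2 .
\]
Sum over $t$, take expectations and put $c=\tau/n$. This gives $\Var(\widehat\tau)\le V_\WR$.

The second bound uses two lemmas. The first is a standard bound for the norm of an oblique projection.

\begin{lemma}\label{lem:proj}
Let $\nu$ be nonnegative weights, let $w$ be a positive vector, and put $a^*=\nu(aw)/\nu(w)$. Then
\[
H_\nu(a)\le\nu\{(a-a^*)^2\}\le H_\nu(a)\,\frac{\nu(1)\nu(w^2)}{\nu(w)^2}.
\]
The upper bound is an equality if $a$ is an affine function of $w$.
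\end{lemma}

\begin{proof}
Subtract a constant so that $\nu(a)=0$. The middle expression is then $\nu(a^2)+\nu(1)(a^*)^2$. Apply the Cauchy--Schwarz inequality to $\nu(aw)=\nu[a\{w-\nu(w)/\nu(1)\}]$.
\end{proof}

Define the random weights $A_t$ by
\[
A_t(f)=\sum_k\pi_k\{1-Z_k(t)\}f_k=\sum_{k\in R_t}\pi_k(1-\lambda_t\pi_k)f_k,
\]
and put $B_t=A_t(1)\le M_t$. For fixed $f$, $A_t(f)$ is a martingale with mean $\av f$.

\begin{lemma}\label{lem:path}
For every sequence of draws, $\sum_{t=0}^{n-1}B_t/M_t^2\le4$.
\end{lemma}

\begin{proof}
Let $X_t=B_t/M_t\le1$ and $\Theta_t=\lambda_tX_t$, so that $\Theta_n=0$ and $B_t/M_t^2=\Theta_t/m$. We claim that
\begin{equation}\label{eq:theta}
\Theta_{t+1}\ge\Theta_t+\Theta_t/m-4(\lambda_t-\lambda_{t+1}).
\end{equation}
For $m=1$, this follows from $\Theta_t\le\lambda_t$ and $\lambda_{t+1}=0$. For $m\ge2$, we have $B_{t+1}\ge B_t-\pi_J(1-p_J)$ and $M_{t+1}=M_t/\theta_J$. Hence $X_{t+1}\ge\theta_JX_t-p_Ju_J$. Also $\theta_J=1+(m-p_J)^{-1}-u_J\ge1+m^{-1}-u_J$, so $(1-u_J)\theta_J\ge1+m^{-1}-3u_J$. It follows that
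\[
\Theta_{t+1}=(1-u_J)\lambda_tX_{t+1}\ge(1+m^{-1}-3u_J)\Theta_t-\lambda_tu_J .
\]
Since $\Theta_t\le\lambda_t$ and $\lambda_tu_J=\lambda_t-\lambda_{t+1}$, we obtain \eqref{eq:theta}. Summing \eqref{eq:theta} proves the lemma.
\end{proof}

Let $\ell_t=\E_t(\lambda_t-\lambda_{t+1})=\lambda_tm/D$, and write $w=w_{\lambda_t}$. Then $M_t=A_t(w)$, $\bar a_t=A_t(aw)/A_t(w)$, and
\begin{equation}\label{eq:vA}
\ell_t=1/A_t(w^2/\theta),\qquad v_t(a)=\ell_t\,A_t\{\theta(a-\bar a_t)^2\}.
\end{equation}
If $m\ge2$, then $\theta_j\le2$, and Lemma \ref{lem:proj} gives $v_t(a)\le4(B_t/M_t^2)A_t(a^2)$. If $m=1$, then
\[
v_t(a)=\sum_{j<l}p_jp_l(a_j-a_l)^2\le2\sum_jp_j(1-p_j)a_j^2\le2A_t(a^2).
\]
By the martingale property and Lemma \ref{lem:path},
\begin{equation}\label{eq:four}
\E\sum_t\frac{B_t}{M_t^2}A_t(a^2)=\E\Big\{A_n(a^2)\sum_t\frac{B_t}{M_t^2}\Big\}\le4\av{a^2}.
\end{equation}
Therefore $\Var(\sum_ka_kI_k)\le18\av{a^2}$. Taking $a=y-\bar y$ completes the proof. The same bounds give the pathwise inequality
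\begin{equation}\label{eq:ui}
\sum_tv_t(a)\le18\max_tA_t(a^2).
\end{equation}
\qed

\section{Proofs of Propositions \ref{prop:comp} and \ref{prop:sharp}}

For any weights $\nu$, the derivative of $x\nu(w_x)$ is $\nu(w_x^2)$. Integration by parts gives
\[
\int_0^1\frac{\nu(w_x^2)}{\nu(w_x)^2}\,dx=2\int_0^1\frac{dx}{\nu(w_x)}-\frac1{\nu(w_1)}\le\frac2{\nu(1)}-\frac1{\nu(w_1)} .
\]
Together with Lemma \ref{lem:proj}, this shows that
\begin{equation}\label{eq:two}
H_\nu(y)\le Q_\nu(y)\le2H_\nu(y).
\end{equation}
For $\nu_k=d_k$, it gives $V_\rB\le\rho V_\rH$ and $\rho\le2-d/n$.

Next, $1\le w_x\le W=(1-x\pi_{\max})^{-1}$. Averaging $(w_x-1)(W-w_x)\ge0$ and applying the arithmetic--geometric mean inequality yields
\[
\frac{d\av{w_x^2}}{\av{w_x}^2}\le\frac{(1+W)^2}{4W}\le1+\frac{x^2\pi_{\max}^2}{4(1-\pi_{\max})}.
\]
The left side integrates to $\rho$, which proves the other bound. By \eqref{eq:VB}, $V_\rB=V_\rH$ if and only if $\av{(y-\bar y)w_x}=0$ for all $x$. The functions $x\mapsto(1-x\pi)^{-1}$ are linearly independent for distinct $\pi$, which gives the stated criterion. In the two-group case, $y$ is affine in $w_x$ for every $x>0$, so Lemma \ref{lem:proj} holds with equality. This proves Proposition \ref{prop:comp}.

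For Proposition \ref{prop:sharp}, which also uses Theorem \ref{thm:clt}, take Example II with $\epsilon=j^{-2}$, $\beta=j^{-1}$ and $N=j^5$. Then $n$ is an integer, $y$ is bounded and $V_\rH=d\beta(1-\beta)\to\infty$, so Assumption \ref{asp:hajek} holds. For every $x<1$,
\[
1\le\frac{M(x)}d=\frac\beta{1-x(1-\epsilon)}+\frac{1-\beta}{1-x\epsilon}\to1,
\]
while $n/d\ge\beta/\epsilon\to\infty$. Hence $V_\rB/V_\rH=\rho\to2$. By Theorem \ref{thm:clt}, the coverage tends to $2\Phi(1.96/\sqrt2)-1$, where $\Phi$ is the standard normal distribution function. \qed

\section{Proofs of Theorem \ref{thm:clt} and Corollary \ref{cor:exp}}

Throughout, $C$ denotes an absolute constant. Let $\mathcal W=\{A_0,\ldots,A_n,\widehat\nu\}$, and note that $A_n=\widetilde\nu$. Define
\[
e(f)=\max_{\nu\in\mathcal W}|\nu(f)-\av f|.
\]
Theorem \ref{thm:var}, applied to $\pi f$ and $(1-\pi)f$, and Doob's maximal inequality give
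\begin{equation}\label{eq:e}
\E\,e(f)^2\le C\av{f^2}.
\end{equation}
In particular, $e(1)=O_\bbP(d^{1/2})$, and the event $\mathcal G=\{e(1)\le d/2\}$ has probability tending to one.

\paragraph{Step 1: truncation.}
Shift and scale $y$ so that $\av y=0$ and $\av{y^2}=1$. By Assumption \ref{asp:hajek}, there are $\epsilon\to0$ with $\av{y^2\one\{|y|>\epsilon\}}\to0$. Let $y'$ be $y\one\{|y|\le\epsilon\}$, centered so that $\av{y'}=0$. Then $\max_k|y'_k|\le\epsilon+d^{-1/2}$ and $\av{(y-y')^2}\to0$.

The square roots of all variances and variance estimators in the theorem are seminorms in $y$. At $y-y'$ they tend to zero in probability, by Theorem \ref{thm:var}, \eqref{eq:two} and Markov's inequality. The same holds for $Q_{\widetilde\nu}^{1/2}$. We may therefore assume that
\[
\av y=0,\qquad 1\ge\av{y^2}\to1,\qquad \eta=\max_k|y_k|\to0 .
\]
Then $V_\rB=\av{y^2}+d\int_0^1\mu^2$, and $d\int_0^1\mu^2\le1$ by \eqref{eq:two}. Also $e(y)=O_\bbP(1)$ and $e(y^2)=O_\bbP(\eta)$. Put $L=\min(\eta^{-1},d^{1/2})\to\infty$ and $x_0=1-L/d$.

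\paragraph{Step 2: the weighted means.}
We prove that
\begin{equation}\label{eq:mu}
d\int_0^1\max_{\nu\in\mathcal W}\{\mu_\nu(x)-\mu(x)\}^2\,dx=o_\bbP(1).
\end{equation}
The range $x>x_0$ contributes at most $4L\eta^2\to0$.

For the remaining range, we first show that $\Gamma=\sup_{x\le x_0}e(w_x)/M(x)$ is $o_\bbP(1)$. Fix $h\in(0,1)$, and take the grid consisting of zero and the positive numbers $1-(L/d)(1+h)^i$, $i\ge0$. Since $\av{w_x^2}\le M(x)/(1-x)$ and $M(x)\ge d$, \eqref{eq:e} gives
\[
\bbP\{e(w_x)>hM(x)\}\le\frac C{h^2d(1-x)} .
\]
The sum over the grid is at most $C/(h^3L)\to0$. Between adjacent grid points, each entry of $w_x$ is increasing and changes by a factor of at most $1+h$. Hence $\Gamma\le(1+h)^2-1$ with probability tending to one, and $h$ is arbitrary.

On $\mathcal G\cap\{\Gamma<1\}$, every $\nu\in\mathcal W$ satisfies $\nu(w_x)\ge d/2$. Thus, for $x\le x_0$,
\[
|\mu_\nu(x)-\mu(x)|\le\frac{2e(yw_x)}d+\frac\Gamma{1-\Gamma}|\mu(x)| .
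\]
By \eqref{eq:e},
\[
\frac1d\int_0^{x_0}\E\,e(yw_x)^2\,dx\le\frac Cd\int_0^{x_0}\frac{dx}{(1-x)^2}\le\frac CL .
\]
Together with $d\int_0^1\mu^2\le1$, this proves \eqref{eq:mu}.

\paragraph{Step 3: the variance estimators.}
For $\nu=\widehat\nu$ or $\nu=\widetilde\nu$,
\[
Q_\nu(y)=\nu(y^2)-2\nu(y)\int_0^1\mu_\nu+\nu(1)\int_0^1\mu_\nu^2,\qquad H_\nu(y)=\nu(y^2)-\frac{\nu(y)^2}{\nu(1)} .
\]
Since $|\mu_\nu|\le\eta$, Step 1 and \eqref{eq:mu} give $Q_\nu(y)=V_\rB+o_\bbP(1)$ and $H_\nu(y)=V_\rH+o_\bbP(1)$.

\paragraph{Step 4: the conditional variances.}
We prove that $\sum_tv_t(y)=V_\rB+o_\bbP(1)$. Let $\chi_t=\one\{B_t\ge d/2\}$, so that $\chi_t=1$ for all $t$ on $\mathcal G$. When $\chi_t=1$ and $d\ge4$, we have $M_t\ge d/2$, and therefore
\begin{equation}\label{eq:good}
1\le\theta_j\le1+4/d,\qquad 0\le\lambda_t-\lambda_{t+1}\le1/M_t\le2/d .
\end{equation}
With $w=w_{\lambda_t}$, \eqref{eq:vA} then gives $\ell_t\le2/A_t(w^2)$. The Cauchy--Schwarz inequality gives $\bar a_t^2\le A_t(a^2)A_t(w^2)/M_t^2$. By \eqref{eq:four},
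\begin{equation}\label{eq:mean}
\E\sum_t\chi_t(\lambda_t-\lambda_{t+1})\,d\,\bar a_t^2=\E\sum_t\chi_t\ell_t\,d\,\bar a_t^2\le16\av{a^2}.
\end{equation}
We also have $\E\sum_t\ell_t=1$.

Put $g_t=\av{y^2}+d\,\bar y_t^2$. Since $|\bar y_t|\le\eta$,
\[
\big|A_t\{(y-\bar y_t)^2\}-g_t\big|\le e(y^2)+2\eta e(y)+e(1)\bar y_t^2 .
\]
Combining this with \eqref{eq:vA}, \eqref{eq:good} and \eqref{eq:mean} yields $\sum_tv_t(y)=\sum_t\ell_tg_t+o_\bbP(1)$. The martingale sum $\sum_t\chi_t(\lambda_t-\lambda_{t+1}-\ell_t)g_t$ has second moment at most
\[
\frac2d(1+d\eta^2)\,\E\sum_t\chi_t\ell_tg_t\le34(d^{-1}+\eta^2)\to0 .
\]
For $x\in[0,1)$, let $t(x)$ be the index $t$ with $\lambda_{t+1}\le x<\lambda_t$. We have shown that
\begin{equation}\label{eq:int}
\sum_tv_t(y)=\av{y^2}+d\int_0^1\bar y_{t(x)}^2\,dx+o_\bbP(1).
\end{equation}

It remains to replace $\bar y_{t(x)}$ by $\mu(x)$. Write $t=t(x)$, and recall that $\bar y_t=\mu_{A_t}(\lambda_t)$. On $\mathcal G$, for $x\le x_0$ and large $L$, \eqref{eq:good} gives $w_x\le w_{\lambda_t}\le(1+\zeta)w_x$ with $\zeta=2/(L-2)$. Since $A_t\{(y-\bar y_t)w_{\lambda_t}\}=0$,
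\[
|\mu_{A_t}(x)-\bar y_t|=\frac{|A_t\{(y-\bar y_t)(w_x-w_{\lambda_t})\}|}{A_t(w_x)}\le2\zeta(1+\zeta)\,\bar a_t,\qquad a=|y| .
\]
By \eqref{eq:mean}, $d$ times the integral of the square of this difference over $[0,x_0]$ is $O_\bbP(\zeta^2)$. The range $x>x_0$ again contributes at most $4L\eta^2$. With \eqref{eq:mu}, we obtain $d\int_0^1\{\bar y_{t(x)}-\mu(x)\}^2dx=o_\bbP(1)$. The claim now follows from \eqref{eq:int} and $d\int_0^1\mu^2\le1$.

\paragraph{Step 5: conclusion.}
We use the following case of the martingale central limit theorem \citep[Corollary 3.1]{Hall1980}. If the increments of a martingale array are bounded by constants tending to zero, and their conditional variances sum to $1+o_\bbP(1)$, then their sum converges in distribution to $\mathcal N(0,1)$. The increments in \eqref{eq:v} are at most $2\eta$ in absolute value, and $V_\rB\ge\av{y^2}\to1$. Step 4 therefore gives asymptotic normality. By \eqref{eq:ui} and \eqref{eq:e}, $\sum_tv_t(y)$ is bounded in $L^2$. Hence $\Var(\widehat\tau)=\E\sum_tv_t(y)=V_\rB+o(1)$. This proves Theorem \ref{thm:clt}.

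For Corollary \ref{cor:exp}, note that $\widehat\delta-\delta=\sum_k(I_k-\pi_k)(y_k^1+y_k^0)$. By Theorem \ref{thm:clt}, this is asymptotically normal with variance $V_\rB(y^1+y^0)$. Steps 1 and 3 and the triangle inequality for the seminorm $V_\rB^{1/2}$ give
\[
\widehat s=\{1+o_\bbP(1)\}\big\{V_\rB(y^1)^{1/2}+V_\rB(y^0)^{1/2}\big\}\ge\{1+o_\bbP(1)\}\,V_\rB(y^1+y^0)^{1/2}.
\]
The coverage bound follows. \qed

\begin{thebibliography}{99}
\bibitem[Berger(1998)]{Berger1998}
Berger, Y. G. (1998), ``Rate of convergence to normal distribution for the Horvitz--Thompson estimator,'' \emph{Journal of Statistical Planning and Inference}, 67, 209--226.

\bibitem[Br\"and\'en and Jonasson(2012)]{Branden2012}
Br\"and\'en, P. and Jonasson, J. (2012), ``Negative dependence in sampling,'' \emph{Scandinavian Journal of Statistics}, 39, 830--838.

\bibitem[Brewer(1975)]{Brewer1975}
Brewer, K. R. W. (1975), ``A simple procedure for sampling $\pi$pswor,'' \emph{Australian Journal of Statistics}, 17, 166--172.

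\bibitem[Brewer and Donadio(2003)]{Brewer2003}
Brewer, K. R. W. and Donadio, M. E. (2003), ``The high entropy variance of the Horvitz--Thompson estimator,'' \emph{Survey Methodology}, 29, 189--196.

\bibitem[Chauvet and Gerber(2020)]{Chauvet2020}
Chauvet, G. and Gerber, M. (2020), ``Exponential inequalities for sampling designs,'' arXiv:2006.16600.

\bibitem[Deville and Till\'e(1998)]{Deville1998}
Deville, J.-C. and Till\'e, Y. (1998), ``Unequal probability sampling without replacement through a splitting method,'' \emph{Biometrika}, 85, 89--101.

\bibitem[Gabler(1981)]{Gabler1981}
Gabler, S. (1981), ``A comparison of Sampford's sampling procedure versus unequal probability sampling with replacement,'' \emph{Biometrika}, 68, 725--727.

\bibitem[Grafstr\"om(2010)]{Grafstrom2010}
Grafstr\"om, A. (2010), ``Entropy of unequal probability sampling designs,'' \emph{Statistical Methodology}, 7, 84--97.

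\bibitem[H\'ajek(1964)]{Hajek1964}
H\'ajek, J. (1964), ``Asymptotic theory of rejective sampling with varying probabilities from a finite population,'' \emph{Annals of Mathematical Statistics}, 35, 1491--1523.

\bibitem[Hall and Heyde(1980)]{Hall1980}
Hall, P. and Heyde, C. C. (1980), \emph{Martingale Limit Theory and Its Application}, Academic Press.

\bibitem[Horvitz and Thompson(1952)]{Horvitz1952}
Horvitz, D. G. and Thompson, D. J. (1952), ``A generalization of sampling without replacement from a finite universe,'' \emph{Journal of the American Statistical Association}, 47, 663--685.

\bibitem[Joag-Dev and Proschan(1983)]{JoagDev1983}
Joag-Dev, K. and Proschan, F. (1983), ``Negative association of random variables with applications,'' \emph{Annals of Statistics}, 11, 286--295.

\bibitem[Qualit\'e(2008)]{Qualite2008}
Qualit\'e, L. (2008), ``A comparison of conditional Poisson sampling versus unequal probability sampling with replacement,'' \emph{Journal of Statistical Planning and Inference}, 138, 1428--1432.

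\bibitem[Sen(1953)]{Sen1953}
Sen, A. R. (1953), ``On the estimate of the variance in sampling with varying probabilities,'' \emph{Journal of the Indian Society of Agricultural Statistics}, 5, 119--127.

\bibitem[Till\'e(2006)]{Tille2006}
Till\'e, Y. (2006), \emph{Sampling Algorithms}, Springer.

\bibitem[Yates and Grundy(1953)]{Yates1953}
Yates, F. and Grundy, P. M. (1953), ``Selection without replacement from within strata with probability proportional to size,'' \emph{Journal of the Royal Statistical Society, Series B}, 15, 253--261.
\end{thebibliography}

\end{document}
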